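\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[hmarginratio={1:1},scale=0.8]{geometry}
\usepackage{enumerate}
\numberwithin{equation}{section}

\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\conv}{conv}
\newcommand{\ko}{\mathcal K_o^n}
\newcommand{\ke}{\mathcal K_e^n}
\newcommand{\ce}{\mathcal C_e^n}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\sn}{{S^{n-1}}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\bJ}{\bar J}
\newcommand{\eps}{\varepsilon}

\newtheorem*{problem}{Problem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\title{The $L_p$ Aleksandrov problem at and below the critical index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The even $L_p$ Aleksandrov problem was solved for $-1<p<0$ by Zhao and Mui. We solve it at the critical index $p=-1$, where a new necessary and sufficient condition on the atoms appears. For every $p<0$, we show that only subspaces of dimension at most $|p|$ can obstruct existence, and that each of these dimensions does. We also show that without symmetry the hemisphere condition is not sufficient for any $-1<p<0$, in any dimension $n\geq2$.
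\end{abstract}

\maketitle

\section{Introduction}

The Aleksandrov problem asks which measures on the unit sphere arise as the integral curvature $J(K,\cdot)$ of a convex body $K$. Aleksandrov \cite{A} answered this question, and proofs based on mass transport were later found by Oliker \cite{O} and Bertrand \cite{B}.

Its companion, the Minkowski problem, has had an $L_p$ version since the work of Lutwak \cite{L}. For $p\leq 0$, the mass that the given measure places on subspaces becomes a central issue. For even measures it decides solvability when $p=0$, by a theorem of B\"or\"oczky, Lutwak, Yang \& Zhang \cite{BLYZ}. For negative $p$, see Chou \& Wang \cite{CW}, Zhu \cite{Zhu}, Shan \cite{Shan}, and the survey \cite{HYZ}.

Building on the variational formulas in \cite{HLYZ}, Huang, Lutwak, Yang \& Zhang (Huang-LYZ) \cite{HLYZ2} introduced the $L_p$ integral curvature. For $K$ in the class $\ko$ of convex bodies in $\rn$ with the origin in their interiors, it is given by
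\[
dJ_p(K,\cdot)=\rho_K^p\,dJ(K,\cdot),
\]
where $\rho_K$ is the radial function. They posed the following question.

\begin{problem}[The $L_p$ Aleksandrov problem]
For $p\in\mathbb R$, characterize the finite Borel measures $\mu$ on $\sn$ that have the form $J_p(K,\cdot)$ with $K\in\ko$.
\end{problem}

For a measure with density $f$, this is the Monge-Amp\`ere equation
\[
h^{1-p}(|\nabla h|^2+h^2)^{-\frac n2}\det(\nabla^2h+hI)=f
\]
for $h=1/\rho_K$. Throughout, $n\geq2$, and $\mu$ is a non-zero finite Borel measure on $\sn$ with total mass $|\mu|$. For a subspace $\xi$ we abbreviate $\mu(\xi\cap\sn)$ to $\mu(\xi)$. The class of origin-symmetric convex bodies is denoted by $\ke$.

\begin{theorem}[\cite{HLYZ2}]\label{thm HLYZ}
If $p>0$, then $\mu=J_p(K,\cdot)$ for some $K\in\ko$ if and only if $\mu$ is not concentrated on a closed hemisphere. If $p<0$, a solution exists provided that $\mu$ is even and vanishes on every great subsphere.
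\end{theorem}

For negative $p$, measures that charge subspaces were first treated by Zhao \cite{Z}, who proved the first assertion of the next theorem for discrete measures. The general case and the second assertion are due to Mui \cite{M}.

\begin{theorem}[\cite{Z,M}]\label{thm ZM}
Let $\mu$ be even. If $-1<p<0$, then $\mu=J_p(K,\cdot)$ for some $K\in\ke$ if and only if $\mu$ is not concentrated on a great subsphere. If $p\leq-1$, such a body exists provided that $\mu(\xi)\leq C(n)^p|\mu|$ for every hyperplane $\xi$ through the origin. Here $C(n)=\exp[\frac12(\psi(\frac n2)-\psi(\frac12))]$ and $\psi$ is the digamma function.
\end{theorem}

Our first result solves the even problem at $p=-1$. We write $V_1$ for the first intrinsic volume, and extend radial functions to be homogeneous of degree $-1$.

\begin{theorem}\label{thm critical}
Let $\mu$ be even. There exists $K\in\ke$ with $\mu=J_{-1}(K,\cdot)$ if and only if $\mu$ is not concentrated on a great subsphere and every atom $e$ of $\mu$ satisfies
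\begin{equation}\label{eq atom}
\mu(\{\pm e\})<\sup_P\frac{\pi}{V_1(P)}\int_{\sn\setminus\{\pm e\}}\rho_P\big(u-(u\cdot e)e\big)\,d\mu(u).
\end{equation}
The supremum, which may be infinite, is over the origin-symmetric $(n-1)$-dimensional convex bodies $P$ in $e^\perp$.
\end{theorem}

Only the heaviest pair of atoms can violate \eqref{eq atom}; see the end of Section \ref{sec critical}. In the plane the condition reads
\[
\mu(\{\pm e\})<\frac\pi2\int_{S^1\setminus\{\pm e\}}\frac{d\mu(u)}{\sqrt{1-(u\cdot e)^2}}.
\]

The second result covers all negative $p$. Let $\sigma$ be the uniform probability measure on $\sn$ and $\omega_n$ the volume of the unit ball. Put $c_n=2(n-1)\omega_{n-1}/(n\omega_n)$ and
\begin{equation}\label{eq theta}
D(t)=\int_\sn\log^+\frac{t}{|v\cdot e_1|}\,d\sigma(v),\qquad
\theta(n,p)=\Big(1+\inf_{t>0}\frac{\exp(|p|D(t))-1}{t^{|p|}}\Big)^{-1}.
\end{equation}

\begin{theorem}\label{thm subspace}
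Let $p<0$.
\begin{enumerate}[\rm(i)]
\item Suppose that $\mu$ is even, is not concentrated on a great subsphere, and satisfies
\begin{equation}\label{eq mass}
\mu(\xi)<\theta(n,p)|\mu|\quad\text{for every proper subspace $\xi$ with }\dim\xi\leq|p|.
\end{equation}
Then $\mu=J_p(K,\cdot)$ for some $K\in\ke$.
\item For every proper subspace $\xi$ with $1\leq\dim\xi\leq|p|$, there is an even measure that is not concentrated on a great subsphere, vanishes on all subspaces not containing $\xi$, and is not of the form $J_p(K,\cdot)$ with $K\in\ke$.
\item One has $\theta(n,p)>C(n)^p$. The constant $\theta(n,-1)$ equals $1/(1+c_n)$ and is the best possible in \eqref{eq mass}. For fixed $p<-1$ and $n\to\infty$, both $\theta(n,p)$ and the best possible constant are of order $n^{p/2}$.
\end{enumerate}
\end{theorem}

In particular, fix $0\leq d\leq n-2$ and consider the even measures that vanish on all $d$-dimensional subspaces and are not concentrated on a great subsphere. For $p<0$, all of them admit origin-symmetric solutions if and only if $p>-d-1$. Part (i) contains the existence statements for $p<0$ in Theorems \ref{thm HLYZ} and \ref{thm ZM}. For $p<-1$ we do not obtain a necessary and sufficient condition, nor the exact value of the best constant.

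For even measures, the condition that works when $p>0$ also works when $-1<p<0$. It is natural to expect that evenness can be dropped in this range. Our third result shows that it cannot.

\begin{theorem}\label{thm noneven}
For each $n\geq2$ there is a finite Borel measure $\mu$ on $\sn$, not concentrated on a closed hemisphere, such that $\mu\neq J_p(K,\cdot)$ for all $K\in\ko$ and all $1-n\leq p<0$.
\end{theorem}

The existence proofs use the functional of Huang-LYZ \cite{HLYZ2}. They follow the strategy of Zhao \cite{Z} and Mui \cite{M}, in which a lower-dimensional maximizer is thickened to obtain a contradiction. The necessity of \eqref{eq atom} comes from an upper bound for the curvature at a vertex of a symmetric body, which we derive from the S-inequality of Lata\l a \& Oleszkiewicz \cite{LO}. Theorems \ref{thm subspace}(ii) and \ref{thm noneven} rest on logarithmic bounds for the total variation of $\rho_K^{-p}$, valid for all solutions and not only for maximizers.

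\section{Preliminaries}

We first fix notation and then record the properties of integral curvature that will be used.

\subsection{Convex bodies and Gaussian vectors}
Standard facts about convex bodies may be found in Schneider \cite{S}. Let $B$ be the unit ball of $\rn$, and let $\ce$ be the class of origin-symmetric compact convex sets other than $\{o\}$. For a compact convex set $Q$ containing the origin, and $u\ne o$,
\[
h_Q(u)=\max\{x\cdot u:x\in Q\},\qquad \rho_Q(u)=\max\{\lambda\geq0:\lambda u\in Q\}.
\]
Thus $\rho_Q$ vanishes outside $\Span Q$.

We write $v_\xi$ for the orthogonal projection of $v$ onto a subspace $\xi$, and $\sigma_\xi$ for the uniform probability measure on $\sn\cap\xi$. If $\dim\xi=k\geq1$, then, with $C$ depending only on $n$,
\begin{equation}\label{eq small ball}
\sigma(\{v:|v_\xi|\leq s\})\leq Cs^k,\qquad s>0.
\end{equation}
Consequently,
\begin{equation}\label{eq log ball}
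\int_\sn\log^+\frac t{|v_\xi|}\,d\sigma(v)=\int_0^t\sigma(\{v:|v_\xi|\leq s\})\frac{ds}s\leq Ct^k .
\end{equation}
Under $\sigma$, the variable $|v\cdot e_1|$ has density $c_n(1-s^2)^{(n-3)/2}$ on $(0,1)$.

Given $e\in\sn$, let $g$ be a standard Gaussian vector in $e^\perp$ and $g_0$ an independent standard Gaussian variable. The direction of $g+g_0e$ has law $\sigma$. For a convex body $P$ in $e^\perp$,
\begin{equation}\label{eq V1}
V_1(P)=\sqrt{2\pi}\,\EE h_P(g)=\pi c_n\int h_P\,d\sigma_{e^\perp}.
\end{equation}
The \emph{S-inequality} \cite{LO} states the following. Let $A$ be a closed origin-symmetric convex set and $S$ an origin-symmetric strip with $\PP(g\in A)=\PP(g\in S)$. Then $\PP(g\in tA)\geq\PP(g\in tS)$ for $t\geq1$, and the reverse inequality holds for $0<t\leq1$.

\subsection{Integral curvature and the normalized equation}
Let $K\in\ko$. For almost every $v\in\sn$ there is exactly one point $x_K(v)\in K$ with $x_K(v)\cdot v=h_K(v)$. In particular, $x_K(v)\cdot v>0$. The probability measure
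\[
\bJ(K,\cdot)=\frac1{n\omega_n}J(K,\cdot)
\]
is the image of $\sigma$ under $v\mapsto x_K(v)/|x_K(v)|$. Equivalently, $\bJ(K,\omega)$ is the $\sigma$-measure of the set of outer unit normals at the points $\rho_K(u)u$, $u\in\omega$.

From now on we set
\[
q=-p>0.
\]
Since $J_p(cK,\cdot)=c^pJ_p(K,\cdot)$, the $L_p$ Aleksandrov problem for $\mu$ has a solution in $\ko$, or in $\ke$, exactly when
\begin{equation}\label{eq main}
d\bJ(K,\cdot)=\rho_K^q\,d\mu
\end{equation}
has a solution in the same class.

Let $\bJ_\xi$ denote normalized integral curvature computed within a subspace $\xi$.

\begin{lemma}\label{lem section}
If $K\in\ko$ and $\omega\subset\sn\cap\xi$ is a Borel set, then $\bJ(K,\omega)\leq\bJ_\xi(K\cap\xi,\omega)$.
\end{lemma}

\begin{proof}
If $v$ is an outer normal of $K$ at $x\in\xi$, then $v_\xi\cdot x>0$, and $v_\xi$ is an outer normal of $K\cap\xi$ at $x$. The map $v\mapsto v_\xi/|v_\xi|$ sends $\sigma$ to $\sigma_\xi$.
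\end{proof}

\section{Optimization problem}

Let $\mu$ be even. Define $\Phi:\ce\to[-\infty,\infty)$ by
\[
\Phi(Q)=\frac1q\log\int_\sn\rho_Q^q\,d\mu-\int_\sn\log h_Q\,d\sigma .
\]
This functional is invariant under dilations.

\begin{lemma}[Lemma 5.3 of \cite{HLYZ2}]\label{lem Euler}
If $K\in\ke$ maximizes $\Phi$ over $\ke$, then $\mu=J_p(cK,\cdot)$ for some $c>0$.
\end{lemma}

In the larger class $\ce$ a maximizer always exists.

\begin{lemma}\label{lem max}
The functional $\Phi$ attains a finite maximum on $\ce$.
\end{lemma}

\begin{proof}
Take a maximizing sequence $Q_j$ with circumradius $1$. After passing to a subsequence, $Q_j\to Q\in\ce$. Choose unit vectors $u_j\in Q_j$. Since
\[
0\leq-\log h_{Q_j}(v)\leq-\log|u_j\cdot v|,
\]
the functions $\log h_{Q_j}$ are bounded in $L^2(\sigma)$. They converge almost everywhere to $\log h_Q$, so their integrals converge. Also, $\rho_{Q_j}\leq1$ and $\limsup\rho_{Q_j}\leq\rho_Q$ everywhere on $\sn$. Fatou's lemma gives $\Phi(Q)\geq\limsup\Phi(Q_j)\geq\Phi(B)>-\infty$.
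\end{proof}

\section{Solving the optimization problem}

We now determine how a maximizer can fail to have interior points.

\begin{lemma}\label{lem collapse}
Let $\mu$ be even and not concentrated on a great subsphere. If a maximizer $Q$ of $\Phi$ on $\ce$ spans a proper subspace $\xi$, then $\dim\xi\leq q$ and $\mu(\xi)\geq\theta(n,p)|\mu|$.
\end{lemma}

\begin{proof}
Normalize $Q$ to have circumradius $1$, and put
\[
A=\int_\sn\rho_Q^q\,d\mu,\qquad b=|\mu|-\mu(\xi),\qquad k=\dim\xi .
\]
Then $0<A\leq\mu(\xi)$ and $b>0$. The body $Q_t=\conv(Q\cup tB)$ has support function $\max\{h_Q,t\}$ on $\sn$, and $\int\rho_{Q_t}^q\,d\mu\geq A+bt^q$. Hence $\Phi(Q_t)\leq\Phi(Q)$ implies
\begin{equation}\label{eq compare}
\frac1q\log\Big(1+\frac bAt^q\Big)\leq\int_\sn\log^+\frac t{h_Q}\,d\sigma,\qquad t>0.
\end{equation}
There is $r>0$ with $h_Q(v)\geq r|v_\xi|$ for all $v$. By \eqref{eq log ball}, the right side of \eqref{eq compare} is $O(t^k)$. Letting $t\to0$ gives $k\leq q$.

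Since $Q$ contains a unit vector and its negative, the right side of \eqref{eq compare} is also at most $D(t)$. Therefore
\[
\frac{|\mu|}{\mu(\xi)}-1\leq\frac bA\leq\frac{\exp(qD(t))-1}{t^q}
\]
for every $t>0$. This is the second assertion.
\end{proof}

When $q=1$, only segments remain, and a more careful choice of thickening is needed.

\begin{lemma}\label{lem segment}
Let $q=1$, and let $e$ be an atom of the even measure $\mu$ satisfying \eqref{eq atom}. Then $[-e,e]$ does not maximize $\Phi$ on $\ce$.
\end{lemma}

\begin{proof}
Write $m=\mu(\{\pm e\})$ and $u'=u-(u\cdot e)e$. Choose $P$ and a number $L$ with
\[
\frac{mV_1(P)}\pi<L<\int_{\sn\setminus\{\pm e\}}\rho_P(u')\,d\mu(u).
\]
Let $Q_t=\conv([-e,e]\cup tP)$. Then $\rho_{Q_t}(\pm e)=1$, and for $u\neq\pm e$,
\[
\frac{\rho_{Q_t}(u)}t=\frac1{t|u\cdot e|+1/\rho_P(u')},
\]
which increases to $\rho_P(u')$ as $t$ decreases to $0$. Thus $\int\rho_{Q_t}\,d\mu\geq m+tL$ for small $t$.

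The density of $|g_0|$ is at most $\sqrt{2/\pi}$, and $\int_0^a\log(a/s)\,ds=a$. By \eqref{eq V1},
\[
\int_\sn\log\frac{h_{Q_t}(v)}{|v\cdot e|}\,d\sigma(v)=\EE\log^+\frac{th_P(g)}{|g_0|}\leq\sqrt{\frac2\pi}\,t\,\EE h_P(g)=\frac{tV_1(P)}\pi .
\]
Hence $\Phi(Q_t)-\Phi([-e,e])\geq\log(1+tL/m)-tV_1(P)/\pi>0$ for small $t>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm subspace}(i)]
By Lemma \ref{lem collapse} and \eqref{eq mass}, the maximizer given by Lemma \ref{lem max} belongs to $\ke$. Now apply Lemma \ref{lem Euler}.
\end{proof}

\section{The critical index}\label{sec critical}

The necessity of \eqref{eq atom} follows from two inequalities. The first bounds the curvature at a vertex by a Gaussian probability, and the second estimates that probability.

\begin{lemma}\label{lem vertex}
Let $K\in\ke$ and $e\in\sn$. Let $P$ be the orthogonal projection of $K/\rho_K(e)$ onto $e^\perp$. Then
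\[
\bJ(K,\{\pm e\})\leq\PP\big(h_P(g)\leq|g_0|\big).
\]
\end{lemma}

\begin{proof}
We may assume $\rho_K(e)=1$. Let $N$ be the normal cone of $K$ at $e$. Every non-zero $v\in N$ has $v\cdot e>0$. For $s>0$, consider the convex set $N_s=\{y\in e^\perp:y+se\in N\}$. If $y,z\in N_s$ and $x\in K$, then $x\cdot(y+se)\leq s$ and $-x\cdot(z+se)\leq s$. Adding these inequalities shows that
\[
\tfrac12(N_s-N_s)\subset\{y\in e^\perp:h_P(y)\leq s\}.
\]
Gaussian measure is even and log-concave, so $\PP(g\in N_s)\leq\PP(h_P(g)\leq s)$. Since $\bJ(K,\{\pm e\})=2\PP(g+g_0e\in N)$, integration in $s$ completes the proof.
\end{proof}

\begin{lemma}\label{lem Gauss}
Every origin-symmetric convex body $P$ in $e^\perp$ satisfies
\[
\PP\big(h_P(g)\leq|g_0|\big)\Big(1+\frac{V_1(P)}\pi\Big)<1.
\]
\end{lemma}

\begin{proof}
Define $\beta\in(0,\pi/2)$ by $\tan\beta=V_1(P)/2$. Let $g_1$ be a coordinate of $g$, and put
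\[
F(s)=\PP(h_P(g)\leq s),\qquad G(s)=\PP(|g_1|\tan\beta\leq s).
\]
By \eqref{eq V1}, the two random variables have the same mean, so $\int_0^\infty(G-F)\,ds=0$. By continuity, $F(s_0)=G(s_0)$ for some $s_0>0$. The S-inequality gives $F\leq G$ on $(0,s_0]$ and $F\geq G$ on $[s_0,\infty)$. The density $f$ of $|g_0|$ is decreasing, and therefore
\[
\int_0^\infty(G-F)f\,ds=\int_0^\infty(G-F)(f-f(s_0))\,ds\geq0.
\]
In other words,
\[
\PP(h_P(g)\leq|g_0|)\leq\PP(|g_1|\tan\beta\leq|g_0|)=1-\frac{2\beta}\pi .
\]
Finally, $1-2\beta/\pi\leq\cos\beta$, so
\[
\Big(1-\frac{2\beta}\pi\Big)\Big(1+\frac2\pi\tan\beta\Big)\leq1-\frac{2\beta}\pi+\frac2\pi\sin\beta<1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm critical}]
Suppose that $\mu$ satisfies the stated conditions. By Lemma \ref{lem collapse}, a maximizer of $\Phi$ on $\ce$ either belongs to $\ke$ or is a segment in the direction of an atom. Lemma \ref{lem segment} excludes the second case, so Lemmas \ref{lem Euler} and \ref{lem max} give a solution.

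Conversely, let $K\in\ke$ satisfy \eqref{eq main} with $q=1$. If $\mu$ were concentrated on a proper subspace $\xi$, then $x_K(v)\in\xi$ almost everywhere. This would give $h_K=h_{K\cap\xi}$, which is impossible.

Let $e$ be an atom, let $P$ be as in Lemma \ref{lem vertex}, and put
\[
a=\rho_K(e),\qquad\eta=\bJ(K,\{\pm e\})=a\mu(\{\pm e\}).
\]
For $u\neq\pm e$ and $u'=u-(u\cdot e)e$, the point $\rho_K(u)u'$ lies in $aP$. Thus $\rho_K(u)\leq a\rho_P(u')$. Lemmas \ref{lem vertex} and \ref{lem Gauss} now give
\[
\frac{\eta V_1(P)}\pi<1-\eta=\int_{\sn\setminus\{\pm e\}}\rho_K\,d\mu\leq a\int_{\sn\setminus\{\pm e\}}\rho_P(u')\,d\mu(u).
\]
Dividing by $a$ yields \eqref{eq atom}.
\end{proof}

Condition \eqref{eq atom} holds at $e$ whenever some $u\neq\pm e$ has $\mu(\{\pm u\})>\frac2\pi\mu(\{\pm e\})$. To see this, take for $P$ a small neighborhood in $e^\perp$ of the segment $[-u',u']$, whose length is at most $2$. So at most one pair of atoms needs to be examined.

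\section{Sharpness of the subspace condition}

The next lemma says that a solution cannot be thin if a definite part of its curvature comes from a region where the data are uniform. By a \emph{patch} of $S^{d-1}$ we mean the radial projection of a facet of the cube $[-1,1]^d$. In the lemma, $\sigma$ is the uniform probability measure on $S^{d-1}$.

\begin{lemma}\label{lem round}
Let $d\geq2$ and $q,c>0$. There is $M=M(d,q,c)$ with the following property. Suppose that $K\in\mathcal K_e^d$, that $\Omega$ is a patch, and that for some $\lambda>0$ the measure $d\nu=\lambda\rho_K^q\,d\sigma$ satisfies
\[
\nu\leq\bJ(K,\cdot)\ \text{ on }\Omega,\qquad\nu(\Omega)\geq c.
\]
Then $\max_{S^{d-1}}\rho_K\leq M\min_{S^{d-1}}\rho_K$.
\end{lemma}

\begin{proof}
In this proof $C$ denotes constants depending only on $d,q,c$. Let $R=\rho_K(e)$ and $r$ be the maximum and the minimum of $\rho_K$ on the sphere. Then
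\[
h_K(v)\geq\max\{R|e\cdot v|,r\},
\]
and $h_K(z)=r$ for some unit vector $z$.

The function $\rho_K$ is Lipschitz on the sphere. If it is differentiable at $u$, and $v$ is the outer unit normal at $\rho_K(u)u$, then $|\nabla\log\rho_K(u)|$ is the tangent of the angle between $u$ and $v$. This is at most $1/(u\cdot v)\leq R/h_K(v)$. Using $\nu\leq\bJ(K,\cdot)$ and then \eqref{eq small ball}, we get
\begin{equation}\label{eq BV}
\lambda\int_\Omega|\nabla\rho_K^q|\,d\sigma=q\int_\Omega|\nabla\log\rho_K|\,d\nu\leq q\int_{S^{d-1}}\frac R{h_K}\,d\sigma\leq C\Big(1+\log\frac Rr\Big).
\end{equation}

We have $|x_K(v)|\geq R|e\cdot v|$. By \eqref{eq small ball}, there is $\beta=\beta(d,c)>0$ with $\bJ(K,\{\rho_K\leq2\beta R\})\leq c/2$. Hence $w=\max\{\rho_K^q-(\beta R)^q,0\}$ satisfies
\begin{equation}\label{eq w}
\lambda\int_\Omega w\,d\sigma\geq(1-2^{-q})\frac c2 .
\end{equation}

We may assume that $\Omega$ is parametrized by $u=(y,1)/|(y,1)|$ with $y\in[-1,1]^{d-1}$. Since $K\subset\{x:|x\cdot z|\leq r\}$,
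\[
w(u)>0\quad\text{implies}\quad|(y,1)\cdot z|\leq b:=\frac{\sqrt d\,r}{\beta R}.
\]
If $b>1/(8d)$, we are done. Suppose $b\leq1/(8d)$. As $w$ does not vanish identically on $\Omega$, we have $|z_d|\leq b+\sum_{i<d}|z_i|$. So $|z_i|\geq1/(4d)$ for some $i<d$.

On each segment of length $2$ in the cube parallel to the $i$th axis, $w$ therefore vanishes outside an interval of length at most $8db\leq1$. On such a segment, $\int w\,dy_i\leq8db\int|\partial_iw|\,dy_i$. We integrate over the other coordinates. Since the parametrization is bi-Lipschitz, this gives
\[
\int_\Omega w\,d\sigma\leq Cb\int_\Omega|\nabla\rho_K^q|\,d\sigma .
\]
Together with \eqref{eq BV} and \eqref{eq w}, we obtain $R/r\leq C(1+\log(R/r))$, which bounds $R/r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm subspace}(ii)]
We may take $\xi=\Span\{e_1,\dots,e_k\}$ with $1\leq k\leq\min\{q,n-1\}$. Let $\Omega$ be the patch of $\sn$ centered at $e_n$, and let
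\[
\mu_\eps=\sigma_\xi+\eps\,\sigma|_{\Omega\cup(-\Omega)}.
\]
This even measure is not concentrated on a great subsphere, and it vanishes on every subspace not containing $\xi$. Suppose that, along a sequence $\eps\to0$, equation \eqref{eq main} for $\mu_\eps$ has solutions $K=K_\eps\in\ke$.

First, $\bJ(K,\Omega)\to0$. Otherwise, along a subsequence, $\bJ(K,\Omega)\geq c>0$. Lemma \ref{lem round} would then give
\[
c\leq\eps\max\rho_K^q\leq\eps M^q\int\rho_K^q\,d\sigma_\xi\leq\eps M^q,
\]
which fails for small $\eps$.

Next, $\rho_K\leq M_1$ on $\sn\cap\xi$ for small $\eps$, with $M_1\geq1$ independent of $\eps$. Indeed, $\int\rho_K^q\,d\sigma_\xi\leq1$, so the minimum of $\rho_K$ on $\sn\cap\xi$ is at most $1$. This settles the case $k=1$. Let $k\geq2$. For small $\eps$ we have $\bJ(K,\sn\cap\xi)\geq1/2$, so one of the $2k$ patches of $\sn\cap\xi$ has mass at least $1/(4k)$. By Lemma \ref{lem section}, Lemma \ref{lem round} applies to $K\cap\xi$ with $\lambda=1$, and it gives the bound.

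Finally, let $t=\rho_K(u_0)$ be the maximum of $\rho_K$ on $\Omega$. The projection of $u_0$ onto $\xi^\perp$ has length at least $1/\sqrt n$; let $z$ be its direction. Consider the unit vectors $v$ with
\[
|z\cdot v|\geq\frac12,\qquad|v_\xi|<\frac{\min\{t,1\}}{4\sqrt nM_1}.
\]
They form a set of $\sigma$-measure at least $c'\min\{t,1\}^k$, where $c'>0$ is independent of $\eps$. For such $v$,
\[
h_K(v)\geq t|u_0\cdot v|\geq\frac t{4\sqrt n}>M_1|v_\xi|\geq h_{K\cap\xi}(v),
\]
so $x_K(v)\notin\xi$. It follows that
\[
c'\min\{t,1\}^k\leq2\bJ(K,\Omega)\leq2\eps t^q .
\]
Since $\bJ(K,\Omega)\to0$, eventually $t<1$. As $k\leq q$, we get $c'\leq2\eps$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm subspace}(iii)]
We have $D(1)=-\int\log|v\cdot e_1|\,d\sigma=\log C(n)$, and $D'(1)=1$ by \eqref{eq log ball}. At $t=1$, the function $t^{-q}(\exp(qD(t))-1)$ thus has value $C(n)^q-1$ and derivative $q>0$. Hence $\theta(n,p)>C(n)^p$.

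For the other assertions, fix $e\in\sn$ and consider
\[
\mu_\lambda=\tfrac12(\delta_e+\delta_{-e})+\lambda\sigma_{e^\perp},\qquad\lambda>0.
\]
Let $q=1$. Since $D(t)/t\to c_n$ as $t\to0$, we have $\theta(n,-1)\geq1/(1+c_n)$. On the other hand, $\rho_P\leq h_P$ on the unit sphere of $e^\perp$. By \eqref{eq V1}, the measure $\mu_{c_n}$ violates \eqref{eq atom}, so it has no origin-symmetric solution. Its total mass is $1+c_n$, and each line has mass at most $1$ (note that $c_2=2/\pi$). No constant larger than $1/(1+c_n)$ can therefore be used in \eqref{eq mass}. By part (i), $\theta(n,-1)=1/(1+c_n)$.

Now fix $q>1$ and let $n\geq q+2$. Then $D(t)\leq c_nt$, and $c_n$ is of order $\sqrt n$. Taking $t=1/c_n$ in \eqref{eq theta} bounds $\theta(n,p)$ below by a positive multiple of $n^{-q/2}$. Each subspace of dimension at most $q$ has $\mu_\lambda$-mass at most $1$. It remains to show that solvability for $\mu_\lambda$ forces $\lambda$ to be at least a positive multiple of $n^{q/2}$.

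Let $K\in\ke$ solve \eqref{eq main} for $\mu_\lambda$. Take $P$ as in Lemma \ref{lem vertex}, and put
\[
\eta=\bJ(K,\{\pm e\})=\rho_K(e)^q,\qquad\tau^q=\int\rho_P^q\,d\sigma_{e^\perp}.
\]
Then $1-\eta\leq\lambda\eta\tau^q$. Since $q\leq n-1$, H\"older's inequality, combined with the inequalities of Urysohn and Blaschke-Santal\'o in $e^\perp$, gives
\[
\tau\leq\int h_P\,d\sigma_{e^\perp},\qquad\int h_P^{-q}\,d\sigma_{e^\perp}\leq\tau^{-q}.
\]
Suppose $\eta\geq1/2$. Lemmas \ref{lem vertex} and \ref{lem Gauss}, with \eqref{eq V1}, give $c_n\tau<(1-\eta)/\eta\leq1$. So $(c_n\tau)^q\leq c_n\tau<\lambda\tau^q$, that is, $\lambda>c_n^q$.

Suppose $\eta<1/2$. Lemma \ref{lem vertex} and Markov's inequality give $\eta\leq b_n\tau^{-q}$, where $b_n=\EE|g_0|^q\,\EE|g|^{-q}$ is of order $n^{-q/2}$. In this case $\lambda\geq1/(2b_n)$.
\end{proof}

\section{A measure without symmetry}

Let $w_1,\dots,w_n$ be the vertices of a regular simplex inscribed in the unit sphere of $e_n^\perp$. Thus $\sum_i w_i=o$ and $w_i\cdot w_j=-1/(n-1)$ for $i\neq j$, and the simplex has inradius $1/(n-1)$. For $0<\eps\leq\pi/8$, put
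\[
u_i(s)=\cos s\,w_i+\sin s\,e_n,\qquad\Gamma_i=\{u_i(s):0\leq s\leq\eps\},
\]
and define $\mu$ by
\begin{equation}\label{eq example}
\int_\sn f\,d\mu=f(-e_n)+\sum_{i=1}^n\int_0^\eps f(u_i(s))\frac{ds}{\sqrt s},\qquad f\in C(\sn).
\end{equation}
The origin is an interior point of the simplex with vertices $-e_n,u_1(\eps),\dots,u_n(\eps)$. Hence $\mu$ is not concentrated on a closed hemisphere.

In the following three lemmas, $0<q\leq n-1$ and $K\in\ko$ is assumed to solve \eqref{eq main} for this measure. The letters $c$ and $C$ denote positive constants that depend only on $n$, and not on $\eps$, $q$ or $K$. After relabeling, $\rho_K(w_1)$ is the smallest of the numbers $\rho_K(w_i)$. Write
\[
r(s)=\rho_K(u_1(s)),\qquad b=\rho_K(-e_n).
\]
Note that $b^q=\bJ(K,\{-e_n\})\leq1$. For almost every $v$, the direction $u$ of $x_K(v)$ satisfies
\begin{equation}\label{eq contact}
u\in\{-e_n\}\cup\Gamma_1\cup\dots\cup\Gamma_n\qquad\text{and}\qquad u\cdot v>0.
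\end{equation}

\begin{lemma}\label{lem start}
We have $r(0)^q\leq C$ and $\bJ(K,\Gamma_1)\geq c$.
\end{lemma}

\begin{proof}
The body $K$ contains the centered ball of radius $r(0)/(n-1)$ in $e_n^\perp$. An outer unit normal $v$ at $-be_n$ has $h_K(v)\leq b$, and hence $|v_{e_n^\perp}|\leq(n-1)b/r(0)$. By \eqref{eq small ball} and $q\leq n-1$,
\[
b^q\leq C\min\{1,b/r(0)\}^{n-1}\leq C(b/r(0))^q .
\]
This proves the first estimate.

The unit vectors $v$ with $v\cdot e_n>0$ and $v\cdot u_i(\pi/8)<0$ for all $i\geq2$ form a non-empty open set, whose measure depends only on $n$. Such a vector has negative inner product with $-e_n$ and with every point of $\Gamma_2\cup\dots\cup\Gamma_n$. The second estimate follows from \eqref{eq contact}.
\end{proof}

For $0\leq\phi\leq\pi/4$, define
\[
H(\phi)=\max\Big\{\frac b2,\ \max_{0\leq s\leq\eps}r(s)\sin(\phi-s)\Big\}.
\]
This function is positive, Lipschitz and non-decreasing.

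\begin{lemma}\label{lem H}
For $0<\phi\leq\pi/4$, we have $H(\phi)^q\geq c\,\phi^{2(n-1)}$.
\end{lemma}

\begin{proof}
Let $V\subset\sn$ consist of the directions of the vectors $y-e_n$, where $y\in e_n^\perp$ satisfies
\[
y\cdot w_1\leq\tfrac12\tan\phi,\qquad y\cdot w_i\leq0\quad(i\geq2).
\]
These $y$ form the dilate by $\tan\phi$ of a fixed $(n-1)$-dimensional simplex. Thus $\sigma(V)\geq c\phi^{n-1}$.

By \eqref{eq contact}, for almost every $v\in V$ the point $x_K(v)$ is either $-be_n$ or a point $r(s)u_1(s)$ with $0\leq s\leq\eps$ and $\tan s<\frac12\tan\phi$. In the latter case $\sin(\phi-s)\geq\frac12\cos s\sin\phi\geq\phi/4$. In both cases $|x_K(v)|\leq4H(\phi)/\phi$. By \eqref{eq main},
\[
c\phi^{n-1}\leq\bJ\big(K,\{\rho_K\leq4H(\phi)/\phi\}\big)\leq|\mu|\Big(\frac{4H(\phi)}\phi\Big)^q\leq(1+2n)\Big(\frac4\phi\Big)^{n-1}H(\phi)^q.\qedhere
\]
\end{proof}

The singularity of the density in \eqref{eq example} allows the bound on $r(0)$ to be carried along the whole arc.

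\begin{lemma}\label{lem arc}
For $0\leq s\leq\eps$, we have $r(s)^q\leq C$.
\end{lemma}

\begin{proof}
Let $X=\max_{[0,\eps]}r^q$. In the plane $E=\Span\{w_1,e_n\}$, set $v(\phi)=\sin\phi\,w_1-\cos\phi\,e_n$, so that $u_1(s)\cdot v(\phi)=\sin(\phi-s)$. Suppose that the Lipschitz function $r$ is differentiable at $s\in(0,\eps)$. Then $K\cap E$ has a unique outer unit normal $v(\phi(s))$ at $r(s)u_1(s)$, where $s<\phi(s)<s+\pi$, and
\[
\frac{r'(s)}{r(s)}=\cot(\phi(s)-s).
\]
Let $I$ be the set of these $s$ for which $\phi(s)<\pi/4$. At the other points of differentiability, $r'/r\leq\cot(\pi/8)<3$. Also, $\int_0^\eps r^q\,ds\leq\bJ(K,\Gamma_1)\leq1$. Therefore
\begin{equation}\label{eq X}
X\leq r(0)^q+3q+q\int_I\cot(\phi(s)-s)\,r(s)^q\,ds .
\end{equation}

By \eqref{eq main} and Lemma \ref{lem section}, every Borel set $T\subset(0,\pi/4)$ satisfies
\begin{equation}\label{eq push}
\int_{\{s\in I:\,\phi(s)\in T\}}r(s)^q\frac{ds}{\sqrt s}\leq\frac1{2\pi}\int_Td\phi .
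\end{equation}
In particular, $H$ is differentiable at $\phi(s)$ for almost every $s\in I$.

For $s\in I$ we have
\[
r(s)\sin(\phi(s)-s)=h_{K\cap E}(v(\phi(s)))\geq b\cos\phi(s)>\frac b2 .
\]
So the function $\phi\mapsto r(s)\sin(\phi-s)$, which lies below $H$, agrees with $H$ at $\phi(s)$. It follows that $\cot(\phi(s)-s)=(\log H)'(\phi(s))$ for almost every $s\in I$. We now use $s<\phi(s)$, the monotonicity of $H$, and \eqref{eq push}, and then integrate by parts:
\begin{align*}
q\int_I\cot(\phi(s)-s)\,r(s)^q\,ds
&\leq\frac1{2\pi}\int_0^{\pi/4}\sqrt\phi\,(\log H^q)'(\phi)\,d\phi\\
&=\frac1{4\sqrt\pi}\log\big(H(\pi/4)^q\big)-\frac1{4\pi}\int_0^{\pi/4}\frac{\log\big(H(\phi)^q\big)}{\sqrt\phi}\,d\phi .
\end{align*}
The first term is at most $\log^+X$, because $H^q\leq\max\{1,X\}$. The second term, with its sign, is at most $C$ by Lemma \ref{lem H}. Now \eqref{eq X} and Lemma \ref{lem start} give $X\leq C+\log^+X$. Hence $X$ is bounded by a constant depending only on $n$.
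\end{proof}

\begin{proof}[Proof of Theorem \ref{thm noneven}]
Suppose that the measure \eqref{eq example} equals $J_p(K,\cdot)$ for some $K\in\ko$ and $1-n\leq p<0$. After a dilation, $K$ solves \eqref{eq main}. By Lemmas \ref{lem start} and \ref{lem arc},
\[
c\leq\bJ(K,\Gamma_1)=\int_0^\eps r(s)^q\frac{ds}{\sqrt s}\leq2C\sqrt\eps .
\]
Since $c$ and $C$ depend only on $n$, we can choose $\eps=\eps(n)$ for which this is false. The corresponding measure has the required property.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A}
A.~D. Aleksandrov.
\newblock Existence and uniqueness of a convex surface with a given integral curvature.
\newblock {\em C. R. (Doklady) Acad. Sci. URSS (N.S.)}, 35:131--134, 1942.

\bibitem{B}
J.~Bertrand.
\newblock Prescription of Gauss curvature using optimal mass transport.
\newblock {\em Geom. Dedicata}, 183:81--99, 2016.

\bibitem{BLYZ}
K.~J. B\"or\"oczky, E.~Lutwak, D.~Yang, and G.~Zhang.
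\newblock The logarithmic Minkowski problem.
\newblock {\em J. Amer. Math. Soc.}, 26:831--852, 2013.

\bibitem{CW}
K.-S. Chou and X.-J. Wang.
\newblock The $L_p$-Minkowski problem and the Minkowski problem in centroaffine geometry.
\newblock {\em Adv. Math.}, 205:33--83, 2006.

\bibitem{HLYZ}
Y.~Huang, E.~Lutwak, D.~Yang, and G.~Zhang.
\newblock Geometric measures in the dual Brunn-Minkowski theory and their associated Minkowski problems.
\newblock {\em Acta Math.}, 216:325--388, 2016.

\bibitem{HLYZ2}
Y.~Huang, E.~Lutwak, D.~Yang, and G.~Zhang.
\newblock The $L_p$-Aleksandrov problem for $L_p$-integral curvature.
\newblock {\em J. Differential Geom.}, 110:1--29, 2018.

\bibitem{HYZ}
Y.~Huang, D.~Yang, and G.~Zhang.
\newblock Minkowski problems for geometric measures.
\newblock arXiv:2502.05427.

\bibitem{LO}
R.~Lata\l a and K.~Oleszkiewicz.
\newblock Gaussian measures of dilatations of convex symmetric sets.
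\newblock {\em Ann. Probab.}, 27:1922--1938, 1999.

\bibitem{L}
E.~Lutwak.
\newblock The Brunn-Minkowski-Firey theory. I. Mixed volumes and the Minkowski problem.
\newblock {\em J. Differential Geom.}, 38:131--150, 1993.

\bibitem{M}
S.~Mui.
\newblock On the $L^p$ Aleksandrov problem for negative $p$.
\newblock {\em Adv. Math.}, 408:108573, 2022.

\bibitem{O}
V.~Oliker.
\newblock Embedding $S^n$ into $\mathbb R^{n+1}$ with given integral Gauss curvature and optimal mass transport on $S^n$.
\newblock {\em Adv. Math.}, 213:600--620, 2007.

\bibitem{S}
R.~Schneider.
\newblock {\em Convex bodies: the Brunn-Minkowski theory}.
\newblock Cambridge University Press, Cambridge, expanded edition, 2014.

\bibitem{Shan}
J.~Shan.
\newblock The discrete $L_p$ Minkowski problem for negative $p$.
\newblock arXiv:2609.01429.

\bibitem{Z}
Y.~Zhao.
\newblock The $L_p$ Aleksandrov problem for origin-symmetric polytopes.
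\newblock {\em Proc. Amer. Math. Soc.}, 147:4477--4492, 2019.

\bibitem{Zhu}
G.~Zhu.
\newblock The $L_p$ Minkowski problem for polytopes for $p<0$.
\newblock {\em Indiana Univ. Math. J.}, 66:1333--1350, 2017.

\end{thebibliography}

\end{document}
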